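\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Nn}{\mathbb N}
\newcommand{\Bb}{\mathcal B}

\begin{document}

\title[Hierarchies on Courant algebroids: a short proof]{A short proof of the hierarchy theorem for Poisson-Nijenhuis pairs on Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Antunes, Laurent-Gengoux and Nunes da Costa on hierarchies of Poisson-Nijenhuis pairs on pre-Courant algebroids. Once the two tensors are fixed, each hypothesis is a linear equation on the bracket, and the theorem follows because the space of solutions is invariant under deformation by the Nijenhuis tensor. The same argument yields their hierarchies of Courant structures, of Nijenhuis pairs and of deforming-Nijenhuis pairs, the last without any excluded value of the parameter.
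\end{abstract}

\maketitle

\section*{Introduction}

This note shows that the hierarchies constructed by Antunes, Laurent-Gengoux and Nunes da Costa in \cite{ALN} come from a few lines of linear algebra on the space of brackets. We first recall the origin of these hierarchies and the tool that we borrow. We then describe the argument and the plan of the text. Statements of \cite{ALN} are numbered as in the arXiv version of November 2011.

\subsection{On hierarchies, pairs of tensors and polynomial operators}\

\medskip
\noindent{\bf Hierarchies.}
A Poisson-Nijenhuis structure $(\pi,N)$ on a manifold produces a sequence $N^n\pi$ of pairwise compatible Poisson bivectors \cite{MM,KSM}. The classical proofs are inductive. Monterde \cite{Mon} gave another one, based on a two-parameter family of Poisson-Nijenhuis structures.

\medskip
\noindent{\bf Pairs of tensors.}
Nijenhuis and deforming tensors on Courant algebroids were studied in \cite{CGM,KS}. In \cite{ALN}, the pair $(\pi,N)$ is replaced by a pair $(J,I)$ of anti-commuting skew-symmetric tensors on a pre-Courant algebroid $(E,\Theta)$. The central result \cite[Theorem 3.19]{ALN} says that, under a cocycle condition, the tensors $I^nJ$ are pairwise compatible Poisson tensors for all the iterated deformations $\Theta_k$ of $\Theta$ by $I$, and that they form Poisson-Nijenhuis pairs with the odd powers of $I$. Its proof, the only one we know of, goes through about twenty auxiliary statements.

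\medskip
\noindent{\bf Polynomial operators.}
An endomorphism can act on either argument of a bracket or on its value. These three actions commute, so the torsion becomes a polynomial in three variables. This device is due to Bogoyavlenskij \cite{Bog}; see also \cite{KS2}. It was applied to the Dorfman bracket by Aldi and Grandini \cite{AG}, and to commuting families of endomorphisms by Aldi, Da Silva and Grandini \cite{ADG}. Here we use it for two endomorphisms that anti-commute.

\subsection{Aim and plan of this note}

Our aim is to prove \cite[Theorem 3.19]{ALN} in full, using no result of that article. We fix the tensors and let the bracket vary. Write $d$ and $e$ for the operators of deformation by $I$ and by $J$. The proof has two ingredients.
\begin{enumerate}
\item The brackets satisfying the hypotheses of the theorem form a vector space $P$ which is invariant under $d$, and $W=eP$ is invariant too.
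\item The operator $e$ maps $P$ to $W$ and $W$ to $0$. Hence so do its iterated commutators with $d$. Up to scalars, these commutators are the deformations by the tensors $I^nJ$.
\end{enumerate}
The identities (\ref{key}), (\ref{three}) and (\ref{key2}) below are operator forms of formulae found in \cite{ALN} (Propositions 2.15 and 2.17, Lemma 3.3 and Proposition 3.18, respectively). We verify each of them directly. What is new is the argument by invariant subspaces. It replaces the separate recursions for torsions and concomitants, the study of the mixed structures $(\Theta_k)_J$, and the passage back and forth between brackets and supergeometry.

Section 1 contains the definitions and the operators. Section 2 treats the powers of a Nijenhuis tensor and compatible pairs. In section 3 we prove the main theorem (Theorem \ref{main}), which depends only on Lemmas \ref{powers} and \ref{invariant} and Theorem \ref{compatible}. The other hierarchies of \cite{ALN} take a few more lines each: Courant structures in Theorem \ref{courant}, deforming-Nijenhuis pairs in Theorem \ref{deforming}, where one hypothesis is removed, and Nijenhuis pairs in section 4.

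\section{Skew-symmetric tensors as operators on brackets}

\subsection{Pre-Courant algebroids and pairs of tensors}

Let $E\to M$ be a vector bundle of positive rank with a non-degenerate symmetric bilinear form $\langle.,.\rangle$. A \emph{tensor} is an endomorphism $K$ of $E$. It is \emph{skew-symmetric} if $\langle KX,Y\rangle=-\langle X,KY\rangle$. A \emph{bracket} is any $\Rr$-bilinear map $\Gamma(E)\times\Gamma(E)\to\Gamma(E)$, and $\Bb$ is the vector space of all brackets. We take $0\in\Nn$.

A \emph{pre-Courant structure} is a bracket $\Theta$, together with a bundle map $\rho:E\to TM$, such that
\[
\rho(X)\langle Y,Z\rangle=\langle\Theta(X,Y),Z\rangle+\langle Y,\Theta(X,Z)\rangle=\langle X,\Theta(Y,Z)+\Theta(Z,Y)\rangle .
\]
The first equality shows that $\Theta$ determines $\rho$, so we identify the structure with its bracket. It is a \emph{Courant structure} if it satisfies the Jacobi identity
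\[
\Theta(X,\Theta(Y,Z))=\Theta(\Theta(X,Y),Z)+\Theta(Y,\Theta(X,Z)).
\]

The \emph{deformation} of $B\in\Bb$ by a tensor $K$ is
\[
B_K(X,Y)=B(KX,Y)+B(X,KY)-KB(X,Y),
\]
and we put $B_{K,L}=(B_K)_L$, and so on. Deforming a pre-Courant structure by a skew-symmetric tensor gives a pre-Courant structure \cite{CGM}. The tensor $K$ is \emph{Nijenhuis} for $B$ if $B(KX,KY)=KB_K(X,Y)$ for all $X,Y$.

\begin{defn}[\cite{KS,ALN}]
Let $I$, $J$, $J'$ be skew-symmetric tensors and let $B\in\Bb$. With respect to $B$:
\begin{itemize}
\item $J$ is \emph{deforming} if $B_{J,J}=\eta B$ for some $\eta\in\Rr$, and \emph{Poisson} if $B_{J,J}=0$;
\item Poisson tensors $J$ and $J'$ are \emph{compatible} if $J+J'$ is Poisson;
\item $(J,I)$ is a \emph{compatible pair} if $IJ=-JI$ and $B_{I,J}+B_{J,I}=0$;
\item a compatible pair $(J,I)$ with $I$ Nijenhuis is a \emph{Poisson-Nijenhuis pair}, a \emph{deforming-Nijenhuis pair} or a \emph{Nijenhuis pair} when $J$ is, respectively, Poisson, deforming or Nijenhuis.
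\end{itemize}
\end{defn}

\subsection{Deformation and torsion as operators}

A tensor $K$ defines three linear operators on $\Bb$:
\begin{gather*}
(x_KB)(X,Y)=B(KX,Y),\qquad (y_KB)(X,Y)=B(X,KY),\\
(z_KB)(X,Y)=KB(X,Y).
\end{gather*}
Operators named by different letters commute, while $x_Lx_K=x_{KL}$, $y_Ly_K=y_{KL}$ and $z_Lz_K=z_{LK}$. Put
\[
D_K=x_K+y_K-z_K,\qquad T_K=(x_K-z_K)(y_K-z_K).
\]
Then $B_K=D_KB$, and $K$ is Nijenhuis for $B$ exactly when $T_KB=0$. Writing $[.,.]$ for the commutator of operators, the rules above give
\begin{equation}\label{comm}
[D_L,D_K]=D_{KL-LK}.
\end{equation}

From now on, $I$ and $J$ are skew-symmetric tensors with $IJ=-JI$. We write $x,y,z$ for $x_I,y_I,z_I$ and $u,v,w$ for $x_J,y_J,z_J$. Thus
\[
xu=-ux,\qquad yv=-vy,\qquad zw=-wz,
\]
and any other two of these six operators commute. We set
\[
d=D_I=x+y-z,\qquad e=D_J=u+v-w,\qquad \tau=T_I=(x-z)(y-z),
\]
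and $\Theta_k=d^k\Theta$ for $k\in\Nn$.

\begin{rem}\label{dictionary}
In \cite{ALN}, a pre-Courant structure is encoded by a function of degree $3$ in a graded Poisson algebra \cite{Roy}, a skew-symmetric tensor by a function of degree $2$, and $\Theta_K=\{K,\Theta\}$. The passage from the function to the bracket is linear and injective, so all identities may be read on brackets. By the Jacobi identity of $\{.,.\}$, the expression $\Theta_{\{J,\{I,J\}\}}$ of \cite{ALN} is $[e,[d,e]]\Theta$. We keep that notation.
\end{rem}

\section{Hierarchies of compatible structures and pairs}

We first consider $I$ alone, and then the pair $(I,J)$.

\subsection{Powers of a Nijenhuis tensor}

The following lemma is classical.

\begin{lem}\label{powers}
Let $I$ be Nijenhuis for $B\in\Bb$ and let $f$ be a real polynomial. Then $f(I)$ is Nijenhuis for $B$, and $D_{f(I)}B=f(d)B$.
\end{lem}

\begin{proof}
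The operators
\begin{align*}
T_{f(I)}&=(f(x)-f(z))(f(y)-f(z)),\\
D_{f(I)}-f(d)&=f(x)+f(y)-f(z)-f(x+y-z)
\end{align*}
are polynomials in the commuting operators $x,y,z$. Both polynomials vanish for $x=z$ and for $y=z$. They are therefore multiples of $\tau$, and $\tau B=0$.
\end{proof}

The next result is not needed for the main theorem.

\begin{thm}[{\cite[Theorem 2.7]{ALN}}]\label{courant}
If $\Theta$ is a Courant structure and $I$ is Nijenhuis for $\Theta$, then $\Theta_k$ and $\Theta_k+\Theta_m$ are Courant structures for all $k,m\in\Nn$.
\end{thm}

\begin{proof}
These structures are pre-Courant. By Lemma \ref{powers}, they have the form $\Theta_N$ with $N=I^k$ or $N=I^k+I^m$ Nijenhuis for $\Theta$. That $\Theta_N$ then satisfies the Jacobi identity is known \cite{CGM}, and we recall why. For an indeterminate $t$, the map $1+tN$ is injective on $\Gamma(E)[t]$ and is a morphism from $\Theta+t\Theta_N$ to $\Theta$. So $\Theta+t\Theta_N$ satisfies the Jacobi identity, and it remains to take the coefficient of $t^2$.
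\end{proof}

\subsection{Compatible pairs}

Let $V$ be the space of brackets for which $I$ is Nijenhuis and $(I,J)$ is a compatible pair. That is, $V=\ker\tau\cap\ker c$, where
\[
c=\tfrac12(de+ed)=u(y-z)+v(x-z)-w(x+y).
\]

\begin{lem}\label{invariant}
We have $dV\subset V$.
\end{lem}

\begin{proof}
Put $s=x+y+z$. Then
\[
su=u\,(d-2(x-z)),\qquad sv=v\,(d-2(y-z)),\qquad sw=wd .
\]
Substituting in $sc$ gives $sc=cd-2u\tau-2v\tau$, that is,
\begin{equation}\label{key}
cd=sc+2(u+v)\tau .
\end{equation}
Together with $\tau d=d\tau$, this proves the lemma.
\end{proof}

For $n\in\Nn$, the tensor $I^nJ$ is skew-symmetric, and it anti-commutes with the skew-symmetric tensor $I^p$ for every odd $p\in\Nn$. Put $e_n=D_{I^nJ}$, so that $e_0=e$. By (\ref{comm}),
\begin{equation}\label{ladder}
[e_n,D_{I^p}]=2e_{n+p}\quad(p\text{ odd}),\qquad\text{in particular}\quad 2e_{n+1}=e_nd-de_n .
\end{equation}
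Since $de=-ed$ on $V$ and $dV\subset V$, the last relation gives, by induction on $n$,
\begin{equation}\label{en}
e_n=ed^n\quad\text{on }V.
\end{equation}

\begin{thm}[{cf.\ \cite[Theorem 2.22]{ALN}}]\label{compatible}
Let $B\in V$, $n\in\Nn$, and let $p\in\Nn$ be odd. Then $I^p$ is Nijenhuis for $B$ and $(I^nJ,I^p)$ is a compatible pair with respect to $B$. In particular, if $\Theta\in V$, this holds for every $B=\Theta_k$.
\end{thm}

\begin{proof}
By Lemma \ref{powers}, $I^p$ is Nijenhuis for $B$ and $D_{I^p}B=d^pB\in V$. So $e_nD_{I^p}B=e_{n+p}B$ by (\ref{en}), and then $D_{I^p}e_nB=-e_{n+p}B$ by (\ref{ladder}). The sum of these two brackets is zero. The last assertion is Lemma \ref{invariant}.
\end{proof}

\begin{rem}
Two variants in \cite{ALN} follow at once.

a) Suppose that $J$ is also Nijenhuis for $\Theta\in V$. Exchanging $I$ and $J$ shows that $(I,J^q)$ is a compatible pair for odd $q$. Theorem \ref{compatible} then applies with $J^q$ in place of $J$, which is the second half of \cite[Theorem 2.22]{ALN}.

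b) We have $u\tau d=(y-x-z)u\tau$ and $v\tau d=(x-y-z)v\tau$. By (\ref{key}), the larger space $\ker u\tau\cap\ker v\tau\cap\ker c$ is therefore invariant under $d$. For $p=1$, the compatibility proof applies unchanged to this space, which gives \cite[Theorem 2.18]{ALN}.
\end{rem}

\section{Hierarchies of Poisson-Nijenhuis and deforming-Nijenhuis pairs}

Both hierarchies involve the operator
\[
g=[e,[d,e]]=2ede-e^2d-de^2 .
\]
By (\ref{comm}), $g=-4D_{IJ^2}$. As $IJ^2$ commutes with $I$, (\ref{comm}) also shows that $gd=dg$. Moreover $de=-ed$ on $V$, so that
\begin{equation}\label{three}
3e^2d=-de^2-g\quad\text{on }V.
\end{equation}

\subsection{Poisson-Nijenhuis pairs}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorem 3.19]{ALN}}]\label{main}
Let $(J,I)$ be a Poisson-Nijenhuis pair for a pre-Courant structure $\Theta$, and assume that $\Theta_{\{J,\{I,J\}\}}=0$. Then, with respect to every $\Theta_k$, $k\in\Nn$:
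\begin{enumerate}
\item each $I^nJ$, $n\in\Nn$, is a Poisson tensor;
\item these Poisson tensors are pairwise compatible;
\item $(I^nJ,I^{2m+1})$ is a Poisson-Nijenhuis pair for all $m,n\in\Nn$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypotheses say that $\Theta$ belongs to
\[
P=V\cap\ker g\cap\ker e^2 .
\]
Lemma \ref{invariant}, the relation $gd=dg$ and (\ref{three}) show that $dP\subset P$. Hence $\Theta_k\in P$ for all $k$.

Let $W=eP$. Then $eW=0$, and $dW\subset W$ because $de=-ed$ on $P$. Since $2e_{m+1}=e_md-de_m$, induction gives $e_mW=0$ for all $m$. On the other hand, $e_nP\subset W$ by (\ref{en}). Therefore
\[
(\Theta_k)_{I^nJ,\,I^mJ}=e_me_n\Theta_k=0\qquad\text{for all }k,m,n\in\Nn .
\]
This proves (1) and, by bilinearity, (2). Statement (3) follows from (1) and Theorem \ref{compatible}.
\end{proof}

\begin{rem}
For any Poisson-Nijenhuis pair, (\ref{three}) reads $\Theta_{\{J,\{I,J\}\}}=-3(\Theta_1)_{J,J}$. The extra assumption is thus also necessary for the conclusion. Note too that the proof uses no axiom on $\Theta$ beyond bilinearity.
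\end{rem}

\subsection{Deforming-Nijenhuis pairs}

The next statement is \cite[Theorem 3.7]{ALN}, except that the values $\lambda=4/((-3)^m-1)$ are no longer excluded.

\begin{thm}\label{deforming}
Let $(J,I)$ be a deforming-Nijenhuis pair for a pre-Courant structure $\Theta$, and assume that $\Theta_{\{J,\{I,J\}\}}=\lambda\,\Theta_{J,J,I}$ for some $\lambda\in\Rr$. Then $(J,I^{2n+1})$ is a deforming-Nijenhuis pair for $\Theta_k$, for all $k,n\in\Nn$. If $\Theta$ is Courant, so are the $\Theta_k$.
\end{thm}

\begin{proof}
Write $e^2\Theta=\eta\Theta$. Then $g\Theta=\lambda\eta\,\Theta_1$, and $g\Theta_k=\lambda\eta\,\Theta_{k+1}$ because $gd=dg$. As $\Theta_k\in V$, induction with (\ref{three}) gives $e^2\Theta_k=\eta_k\Theta_k$, where $\eta_0=\eta$ and $\eta_{k+1}=-\frac13(\eta_k+\lambda\eta)$. So $J$ is deforming for $\Theta_k$. The rest is contained in Theorems \ref{compatible} and \ref{courant}.
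\end{proof}

\section{Hierarchies of Nijenhuis pairs}

The notion of Nijenhuis pair is symmetric in $I$ and $J$. One more identity shows that it is preserved by both deformations.

\begin{lem}\label{both}
If $(I,J)$ is a Nijenhuis pair for $B\in\Bb$, then it is a Nijenhuis pair for $B_I$ and for $B_J$.
\end{lem}

\begin{proof}
We have
\[
\tau u=-u(x+z)(y-z),\qquad \tau v=-v(x-z)(y+z),\qquad \tau w=w(x+z)(y+z).
\]
It follows that
\begin{equation}\label{key2}
\tau e+(u+v+w)\tau=-2uz(y-z)-2vz(x-z)-2wz(x+y)=-2zc .
\end{equation}
Hence $I$ is Nijenhuis for $B_J$ and, by symmetry, $J$ is Nijenhuis for $B_I$. Since $B_I\in V$ by Lemma \ref{invariant}, $(I,J)$ is a Nijenhuis pair for $B_I$. The case of $B_J$ is symmetric.
\end{proof}

\begin{thm}[{\cite[Theorem 4.11]{ALN}}]
Let $(I,J)$ be a Nijenhuis pair for a pre-Courant structure $\Theta$, and let $B$ be obtained from $\Theta$ by finitely many deformations by $I$ and $J$, in any order. Then $(I^{2m+1}J^n,J^{2t+1})$ is a Nijenhuis pair for $B$, for all $m,n,t\in\Nn$.
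\end{thm}

\begin{proof}
By Lemma \ref{both}, $(I,J)$ is a Nijenhuis pair for $B$. We claim that, for any Nijenhuis pair $(I,J)$ for $B$, the pairs
\[
(I^{2m+1},J),\qquad (IJ,J),\qquad (I,J^{2t+1})
\]
are again Nijenhuis pairs for $B$. Theorem \ref{compatible}, applied to $(I,J)$ and to $(J,I)$, gives all of this except that $IJ$ is Nijenhuis. Now $I$ is Nijenhuis for $B$, $J$ is Nijenhuis for $B_I$ by Lemma \ref{both}, and $B_{I,J}=B_{IJ}$ by (\ref{en}). Hence
\[
B(IJX,IJY)=I\,B_I(JX,JY)=IJ\,B_{I,J}(X,Y)=IJ\,B_{IJ}(X,Y),
\]
which proves the claim. To conclude, apply the first substitution once, the second $n$ times, and the third once.
\end{proof}

\end{document}
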